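\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\pr}{\partial}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Capelli identity for quantum supermatrices}
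\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Capelli identity with two spectral parameters for an arbitrary
quantum supermatrix of Hecke type. It implies the $(\gl_{m|n},\gl_{k|l})$
duality of the Bethe subalgebras of XXZ chains. The same method gives this
duality for two Gaudin models, and for the XXX chain and the trigonometric
Gaudin model.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{column determinant} of an $M\times M$ matrix $F$ with noncommuting
entries is
\[
\cdet F=\sum_{w\in S_M}\sgn(w)\,F_{w(1)1}\cdots F_{w(M)M}.
\]
Let $X=(x_{ia})$ be an $M\times N$ matrix of commuting variables, and let $P$ be
the $N\times M$ matrix with entries $P_{ai}=\pr/\pr x_{ia}$. For $M=N$, Capelli
\cite{C} proved that
\[
\cdet\big(XP+\diag(M-1,\dots,1,0)\big)=\det X\,\det P.
\]
Mukhin, Tarasov and Varchenko \cite{MTV} inserted a spectral parameter into this
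formula. For diagonal numerical matrices $Z$ and $\La$, their identity reads
\begin{equation}\label{mtv}
\det(u-Z)\,\cdet\big(\pr_u-\La-X(u-Z)^{-1}P\big)
=\no{\det\begin{pmatrix}\pr_u-\La&X\\ P&u-Z\end{pmatrix}}\,.
\end{equation}
The colons mean that one computes as if all symbols commuted and then writes the
derivatives on the right.

The left side of \eqref{mtv} generates the Bethe subalgebra of a $\gl_M$ Gaudin
model with $N$ sites. The right side treats rows and columns of $X$ alike. So
the same algebra of operators also comes from a $\gl_N$ Gaudin model with $M$
sites. This is the $(\gl_M,\gl_N)$ duality.

\medskip

Later work went in three directions. The first stays with Gaudin models. Chervov
and Falqui \cite{CF} explained \eqref{mtv} by Schur complements of Manin
matrices. Vicedo and Young \cite{VY} allowed Jordan blocks in $Z$ and $\La$, and
Tarasov and Uvarov \cite{TU} treated anticommuting variables. Huang and Mukhin
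\cite{HM} proved the $(\gl_{m|n},\gl_k)$ duality, which Cheong and Lam \cite{CL}
extended to irregular singularities. In all these results one member of the pair
is an ordinary Lie algebra. Huang and Mukhin stated the expectation that the
duality holds for $(\gl_{m|n},\gl_{k|l})$, and also in the Yangian and quantum
settings.

The second direction is the duality between the XXX chain and the trigonometric
Gaudin model. For $(\gl_M,\gl_N)$ an argument was outlined in \cite{MMRZZ}, and
a proof was given by Feigin, Rybnikov and Uvarov \cite{FRU}, who expect a super
version.

The third concerns XXZ chains. Bazhanov and Sergeev \cite{BS} found a
``rank--size duality'' for transfer matrices of a lattice of bosonic
$q$-oscillators; see also \cite{MBS}. A corresponding identity between difference
operators was conjectured in \cite{MMRZZ}. Sergeev \cite{S} extended the lattice
model to superalgebras.

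\medskip

Our main result is a quantum identity which needs no oscillators. Let
$Q=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ be any quantum
supermatrix, where $A$ and $D$ are the two corner blocks that supercommute with
each other. Put
\begin{equation}\label{T}
T(u)=A+uB(1-uD)^{-1}C,\qquad T^\vee(u)=D+uC(1-uA)^{-1}B.
\end{equation}
We prove that if $\tau u=q^2u\tau$, then
\begin{equation}\label{new}
\Ber(1-Du)\,\Ber\big(1-T(qu)\tau\big)
=\Ber(1-A\tau)\,\Ber\big(1-T^\vee(q^{-1}\tau)u\big),
\end{equation}
and that the coefficients of both sides are sums of principal quantum minors of
$Q$ (Theorem \ref{main}). The two blocks may carry arbitrary Hecke symmetries.

Both $T$ and $T^\vee$ satisfy the RTT relation with spectral parameter. Hence
\eqref{new} gives a duality of Bethe subalgebras in every representation of the
quantum matrix algebra (Theorem \ref{dual}). One representation gives the
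duality of the $\gl_{m|n}$ and $\gl_{k|l}$ XXZ chains, for all $m,n,k,l$ and all
twists and inhomogeneities (Theorem \ref{xxz}). For $n=l=0$ this is a form of
the duality of \cite{BS}.

The proof rests on a Schur complement formula for supertraces, Lemma
\ref{schur}. The same lemma extends \eqref{mtv} to two superalgebras and
arbitrary even matrices $Z,\La$ (Theorem \ref{rat}), and gives a Yangian version
(Theorem \ref{yang}). Thus all three expectations of \cite{HM} hold. We do not
treat orthosymplectic dual pairs.

\medskip

Section \ref{ident} contains the identities and their proofs. Section
\ref{bethe} applies them to Bethe subalgebras.

\section{Identities}\label{ident}
\subsection{Berezinians}
Superspaces are finite-dimensional over $\C$, tensor products obey the sign
rule, and $\sigma$ denotes the signed flip. A \emph{matrix} over a superalgebra
$\Rc$ is an even right $\Rc$-linear map $F:U\otimes\Rc\to U'\otimes\Rc$. Its
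entries are given by $F(e_s)=\sum_r e_r\otimes F_{rs}$, so composition is the
usual matrix product. We write $F_1,F_2$ for the action of $F$ in the first and
second tensor factor. Thus $F_1F'_2(e\otimes e')$ is the product $F(e)F'(e')$ in
the tensor algebra with coefficients in $\Rc$.

Fix $q\in\C^\times$ and put $\om=q-q^{-1}$. A \emph{Hecke symmetry} on $U$ is an
even invertible operator $g$ on $U\otimes U$ satisfying the braid relation and
$g-g^{-1}=\om$. Let $S(U)=\bigoplus_r S^r(U)$ be the quotient of the tensor
algebra by the ideal generated by the image of $g-q$.

A matrix $F$ on $U$ is a \emph{Manin matrix} if it extends to an algebra
homomorphism $S(U)\to S(U)\otimes\Rc$. Suppose also that its entries lie in an
ideal $\mathfrak m$ with respect to which $\Rc$ is complete. Then we set
\begin{equation}\label{ber}
\Ber(1-F)=\sum_{r\ge0}\str_{S^r(U)}F.
\end{equation}
Here $\str$ is the sum of the diagonal entries in a homogeneous basis, with a
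minus sign at odd basis vectors. This is the MacMahon form of the Berezinian,
cf.\ \cite{MR}.

The main example is the \emph{standard} symmetry, for which we assume
$q^2\ne-1$. Take an ordered homogeneous basis $e_r$ of $U$. Put $\ep_r=1$ if
$e_r$ is odd and $\ep_r=-1$ if $e_r$ is even. Let $g$ act on $e_r\otimes e_s$ as
\[
\sigma\ \ (r<s),\qquad \sigma+\om\ \ (r>s),\qquad q^{-\ep_r}\sigma\ \ (r=s).
\]
If $m$ basis vectors are odd and $n$ are even, this is the $R$-matrix of
$U_q\gl_{m|n}$ on the vector representation with reversed parity, and $S(U)$ is
the $q$-exterior algebra. Ordered monomials without repeated odd factors form a
basis of $S(U)$. For $\dim U=1$ we get $\Ber(1-F)=(1-F)^{\ep_1}$. For $n=0$ and
$q=1$ we get $\cdet(1-F)$.

\subsection{The main identity}
Let $V$ and $W$ carry Hecke symmetries with the same $q$. We denote both by $g$.
As in \cite{MM}, glue them to an operator $g_{V<W}$ on $(V\oplus W)^{\otimes2}$,
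which acts as $\sigma$ on $V\otimes W$ and as $\sigma+\om$ on $W\otimes V$.
Define $g_{W<V}$ in the same way, with $V$ and $W$ interchanged.

A \emph{quantum matrix} is a matrix
$Q=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ on $V\oplus W$,
over any superalgebra $\Rc$, such that
\begin{equation}\label{qm}
g_{W<V}\,Q_1Q_2=Q_1Q_2\,g_{V<W}.
\end{equation}
For standard symmetries, \eqref{qm} says that
$\left(\begin{smallmatrix}C&D\\ A&B\end{smallmatrix}\right)$ satisfies the
defining relations of the quantum coordinate ring of supermatrices. Ten of the
sixteen block components of \eqref{qm} are
\begin{equation}\label{blocks}
\begin{gathered}
gF_1F_2=F_1F_2\,g\qquad(F=A,B,C,D),\\
gA_1B_2=B_1A_2\sigma,\qquad gC_1D_2=D_1C_2\sigma,\\
\sigma A_1C_2=C_1A_2\,g,\qquad \sigma B_1D_2=D_1B_2\,g,\\
A_1D_2=D_2A_1,\qquad C_1B_2=B_2C_1-\om A_2D_1\sigma.
\end{gathered}
\end{equation}
The other six follow from these, using $g-g^{-1}=\om$ and multiplication by
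$\sigma$.

Let $S_{V<W}$ and $S_{W<V}$ be the algebras $S(V\oplus W)$ defined by the two
glued operators. Each is $S(V)\otimes S(W)$ as a vector space. For $\psi\in V$
and $\chi\in W$ we have
\begin{equation}\label{cross}
(-1)^{|\psi||\chi|}\chi\psi=q\,\psi\chi\ \text{ in }S_{V<W},\qquad
(-1)^{|\psi||\chi|}\psi\chi=q\,\chi\psi\ \text{ in }S_{W<V}.
\end{equation}
By \eqref{qm}, $Q$ extends to a homomorphism $S_{V<W}\to S_{W<V}\otimes\Rc$.
Choose homogeneous bases $\{f\}$ of $S^r(V)$ and $\{e\}$ of $S^s(W)$. The
coefficient of $fe$ in $Q(fe)$ is a \emph{principal quantum minor}. Let
$\Delta_{rs}\in\Rc$ be the sum of these minors with signs $(-1)^{|f|+|e|}$.

Let $u,\tau$ be even variables commuting with $\Rc$, with $\tau u=q^2u\tau$.
Define $T$ and $T^\vee$ by \eqref{T}.

\begin{theorem}\label{main}
For every quantum matrix $Q$, the matrices $A\tau$, $Du$, $T(qu)\tau$ and
$T^\vee(q^{-1}\tau)u$ are Manin matrices, and
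\begin{align*}
\Ber(1-Du)\,\Ber\big(1-T(qu)\tau\big)
&=\sum_{r,s\ge0}\Delta_{rs}\,\tau^ru^s\\
&=\Ber(1-A\tau)\,\Ber\big(1-T^\vee(q^{-1}\tau)u\big).
\end{align*}
\end{theorem}

The proof is given in Section \ref{proof}.

\subsection{The identity for $q$-oscillators}\label{osc}
Let $V$ have a basis $\psi_1,\dots,\psi_M$ with $m$ odd and $n$ even vectors. Let
$W$ have a basis $\chi_1,\dots,\chi_N$ with $k$ odd and $l$ even vectors. The
parities may come in any order. Use the standard symmetries. The indices $i,j,h$
always refer to $V$ and $a,b,c$ to $W$, so the signs $\ep_i,\ep_a$ are
unambiguous.

Let $\Fc$ be the free supercommutative algebra on variables $x_{ia}$ of parity
$|\psi_i|+|\chi_a|$. Let $\nu_{ia}$ be the degree in $x_{ia}$, and put
$K_{ia}=q^{\nu_{ia}}$. A dot in place of an index denotes the sum of the
$\nu$'s, or the product of the $K$'s, over that index. Define $q$-derivatives by
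\[
p_{ia}(x_{ia}^df)=q^{-\ep_i}(q^{2\ep_id}-1)\,x_{ia}^{d-1}f,
\qquad f\text{ free of }x_{ia}.
\]
Operators with different pairs of indices supercommute. For a fixed pair,
\begin{equation}\label{qosc}
Kx=qxK,\qquad Kp=q^{-1}pK,\qquad \ep_i\,px-\ep_a\,xp=\om K^{\ep_i+\ep_a},
\end{equation}
and $x^2=p^2=0$ if $\ep_i\neq\ep_a$.

Let $Q^{[i,a]}$ be the matrix on $V\oplus W$ given by
\[
\psi_i\mapsto\psi_iK_{ia}^{\ep_i}+\chi_ap_{ia},\qquad
\chi_a\mapsto\psi_ix_{ia}+\chi_aK_{ia}^{\ep_a},
\]
which fixes the other basis vectors. Up to normalization, these are the vertex
matrices of \cite{BS,S}. Put
\[
Q^{[\bullet,a]}=Q^{[1,a]}\cdots Q^{[M,a]},\qquad
Q^{[i,\bullet]}=Q^{[i,N]}\cdots Q^{[i,1]}.
\]
For $\La=\diag(\la_1,\dots,\la_M)$ and $Z=\diag(z_1,\dots,z_N)$ with arbitrary
complex entries, define
\begin{equation}\label{grid}
Q=\diag(\La,Z)\,Q^{[\bullet,N]}\cdots Q^{[\bullet,1]}
=\diag(\La,Z)\,Q^{[1,\bullet]}\cdots Q^{[M,\bullet]}.
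\end{equation}
The two products agree because $Q^{[i,a]}$ and $Q^{[j,b]}$ commute when $i\ne j$
and $a\ne b$.

\begin{lem}\label{gridlem}
The matrix \eqref{grid} is a quantum matrix.
\end{lem}
\begin{proof}
For $M=N=1$ the relations \eqref{blocks} read
\begin{gather*}
AB=q^{\ep_i}BA,\quad AC=q^{-\ep_i}CA,\quad DB=q^{\ep_a}BD,\quad
DC=q^{-\ep_a}CD,\\
AD=DA,\qquad \ep_i\,CB-\ep_a\,BC=\om AD,
\end{gather*}
together with $B^2=C^2=0$ if $\ep_i\ne\ep_a$. They follow from \eqref{qosc}.

In general, each ordering of the basis of $V\oplus W$ gives a standard symmetry.
Say that $F$ \emph{intertwines} an ordering with symmetry $g'$ and one with
symmetry $g''$ if $g''F_1F_2=F_1F_2g'$. If $\psi_i$ immediately precedes
$\chi_a$, then $Q^{[i,a]}$ intertwines this ordering with the one in which the
two vectors are swapped. On the tensor square of their span this is the case
$M=N=1$. On the tensor product of their span with another basis vector, in either
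order, both symmetries act as $\sigma$ or both act as $\sigma+\om$, so the
relation holds there too.

Intertwiners whose entries supercommute with each other can be composed, and a
diagonal numerical matrix intertwines any ordering with itself. Read from the
right, the first product in \eqref{grid} moves $\chi_1$ past
$\psi_M,\dots,\psi_1$, then does the same with $\chi_2$, and so on. This turns
$V<W$ into $W<V$.
\end{proof}

Let $L_a(u)$ be the matrix $T(u)$ of $Q^{[\bullet,a]}$ on $V\oplus\C\chi_a$. Let
$L^\vee_i(u)$ be the matrix $T^\vee(u)$ of $Q^{[i,\bullet]}$ on
$\C\psi_i\oplus W$. These are evaluation $L$-operators; see Section \ref{chains}.

\begin{cor}\label{qcap}
For the matrix \eqref{grid} we have
\begin{equation}\label{mon}
T(u)=\La\,L_N(z_Nu)\cdots L_1(z_1u),\qquad
T^\vee(u)=Z\,L^\vee_1(\la_1u)\cdots L^\vee_M(\la_Mu),
\end{equation}
and
\[
\prod_a(1-z_aK_{\bullet a}^{\ep_a}u)^{\ep_a}\,\Ber\big(1-T(qu)\tau\big)
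=\prod_i(1-\la_iK_{i\bullet}^{\ep_i}\tau)^{\ep_i}\,
\Ber\big(1-T^\vee(q^{-1}\tau)u\big).
\]
\end{cor}
\begin{proof}
For $\psi\in V$, the equation $Q(\psi+uy)=y'+y$ with $y\in W\otimes\Rc[[u]]$ and
$y'\in V\otimes\Rc[[u]]$ has a unique solution, and $y'=T(u)\psi$. The factor
$Q^{[\bullet,a]}$ involves only $V$ and $\chi_a$, so the equation can be solved
for $a=1,\dots,N$ in turn. This gives the first formula in \eqref{mon}. The
second follows in the same way from the other product in \eqref{grid}.

The entries of $Q$ are sums over paths in an $M\times N$ grid. A path runs along
rows towards larger $a$ and along columns towards smaller $i$. Hence $A$ and $D$
are triangular, with diagonal entries $\la_iK_{i\bullet}^{\ep_i}$ and
$z_aK_{\bullet a}^{\ep_a}$. They act triangularly on ordered monomials, so
$\Ber(1-Du)$ and $\Ber(1-A\tau)$ are the two products in the statement. Now apply
Theorem \ref{main}.
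\end{proof}

\subsection{A relation to the Capelli identity}\label{cap}
In this subsection $q=1$ and $g=\sigma$. Then $F$ is a Manin matrix exactly when
the images of the basis vectors supercommute. Suppose that Gaussian elimination
for a matrix $F$ has invertible pivots $d_1=F_{11}$,
$d_2=F_{22}-F_{21}F_{11}^{-1}F_{12}$, and so on. Following \cite{MR,HM}, put
\[
\Ber F=d_1^{\ep_1}d_2^{\ep_2}\cdots.
\]
Lemma \ref{schur} below, applied repeatedly with $\dim W=1$, shows that this
agrees with \eqref{ber} when the latter is defined. For supercommuting entries it
is the usual Berezinian.

Let $\pr_{ia}$ be the left derivative in $x_{ia}$. Put $X=(x_{ia})$ and
$P_{ai}=\ep_i\pr_{ia}$. Let $\La$ and $Z$ be arbitrary even numerical matrices on
$V$ and $W$, and set
\[
G=\pr_u-\La-X(u-Z)^{-1}P.
\]
We work with series $\sum A_{rs}u^r\pr_u^s$ in which $r$ and $s$ are bounded
above and the $A_{rs}$ are polynomial differential operators on $\Fc$.

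\begin{theorem}\label{rat}
We have
\[
\Ber(u-Z)\,\Ber G
=\no{\Ber\begin{pmatrix}\pr_u-\La&X\\ P&u-Z\end{pmatrix}}\,.
\]
On the right, the Berezinian is computed for supercommuting symbols and expanded
in $u^{-1}$ and $\pr_u^{-1}$. The derivatives are then written on the right,
using the sign rule.
\end{theorem}

For $n=l=0$ and diagonal $\La,Z$ this is \eqref{mtv}.

For the Yangian version let $\tau u=(u+1)\tau$, and work with power series in
$\tau$ and Laurent series in $u^{-1}$. Keep $\La$ arbitrary. Given numbers $z_a$,
put
\[
\hat z_a=z_a+\nu_{\bullet1}+\dots+\nu_{\bullet,a-1}
+\tfrac12(1-\ep_a)\,\nu_{\bullet a},\qquad \hat Z=\diag(\hat z_1,\dots,\hat z_N).
\]
Let $X_a$ be the $a$th column of $X$ and $P_a$ the $a$th row of $P$. Let $J$ be
the strictly lower triangular part of $PX$. Define
\begin{align*}
T^{\mathrm Y}(u)&=\big(1-X_N(u-\hat z_N)^{-1}P_N\big)\cdots
\big(1-X_1(u-\hat z_1)^{-1}P_1\big)\La,\\
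\mathcal L(\tau)&=J+P\La\tau(1-\La\tau)^{-1}X.
\end{align*}

\begin{theorem}\label{yang}
We have
\[
\prod_a(u-\hat z_a)^{\ep_a}\,\Ber\big(1-T^{\mathrm Y}(u)\tau\big)
=\Ber(1-\La\tau)\,\Ber\big(u-\hat Z+\mathcal L(\tau)\big).
\]
\end{theorem}

Both theorems are proved in Section \ref{proofrat}.

\subsection{Proof of Theorem \ref{main}}\label{proof}
Let $S=S(V)\otimes S(W)$ be the ordinary tensor product of superalgebras. For
$q=1$ and $g=\sigma$, the next lemma is the block formula for Manin matrices of
\cite{CFR,HM}. A related formula for the standard $q$-Berezinian is in
\cite{JLZ}. The proof below uses no relations inside $S(V)$ or $S(W)$.

\begin{lem}\label{schur}
Let $F=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ be a matrix on
$V\oplus W$ with entries in $\mathfrak m$, which extends to a homomorphism
$\phi:S\to S\otimes\Rc$. Then $D$ and $\tilde A=A+B(1-D)^{-1}C$ are Manin
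matrices, and
\[
\str_S\phi=\Ber(1-D)\,\Ber(1-\tilde A).
\]
The same holds with $V$ and $W$ interchanged.
\end{lem}
\begin{proof}
Composing $\phi$ with the projection $S\to S(W)$ shows that $D$ is Manin.

Put $\mathcal E=S(V)\otimes\Rc$, so that $S\otimes\Rc=S(W)\otimes\mathcal E$.
Choose a basis $e_\alpha$ of $S(W)$ that is homogeneous in degree and parity. For
$Y\in S\otimes\Rc$ define
\[
\Theta(Y)=\sum_\alpha(-1)^{|e_\alpha|}
\big(\text{coefficient of $e_\alpha$ in }\phi(e_\alpha)Y\big)\in\mathcal E.
\]
The sum converges, since $\phi(e_\alpha)$ has coefficients in
$\mathfrak m^{\deg e_\alpha}$. The map $\Theta$ is right $\mathcal E$-linear, and
$\Theta(1)=\Ber(1-D)$ is even and invertible.

We claim that for homogeneous $f\in S(V)$ and $\chi\in W$,
\begin{equation}\label{cyc}
\Theta\big(\phi(f)\,\chi\big)=\Theta\big(\phi(f)\,\phi(\chi)\big).
\end{equation}
Write $\phi(e_\beta f)=\sum_\alpha e_\alpha Y_{\alpha\beta}$ with
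$Y_{\alpha\beta}\in\mathcal E$, and
$e_\alpha\chi=\sum_\beta c_{\beta\alpha}e_\beta$ with $c_{\beta\alpha}\in\C$.
Since $f\chi=(-1)^{|f||\chi|}\chi f$, the right side of \eqref{cyc} equals
\[
(-1)^{|f||\chi|}\sum_{\alpha,\beta}(-1)^{|e_\alpha|}c_{\beta\alpha}Y_{\alpha\beta}.
\]
Moving $\chi$ past $Y_{\alpha\beta}$ shows that the left side equals
\[
\sum_{\alpha,\beta}(-1)^{|e_\beta|+|\chi||Y_{\alpha\beta}|}
c_{\beta\alpha}Y_{\alpha\beta}.
\]
If $c_{\beta\alpha}\neq0$, then $|e_\beta|=|e_\alpha|+|\chi|$ and
$|Y_{\alpha\beta}|=|f|+|\chi|$. So the signs agree, and \eqref{cyc} follows.

By linearity, $\Theta(\phi(f)(1-F)y)=0$ for all $y\in W\otimes\Rc$. For
$\psi\in V$ take $y=(1-D)^{-1}C\psi$. Then $\phi(\psi)=\tilde A\psi+(1-F)y$, and
$\tilde A\psi\in\mathcal E$. Hence
$\Theta(\phi(f\psi))=\Theta(\phi(f))\,\tilde A\psi$. By induction,
\[
\Theta\big(\phi(\psi^1\cdots\psi^r)\big)
=\Ber(1-D)\,(\tilde A\psi^1)\cdots(\tilde A\psi^r),
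\qquad \psi^1,\dots,\psi^r\in V.
\]
The left side depends only on the product $\psi^1\cdots\psi^r$ in $S(V)$, so
$\tilde A$ is Manin. Finally, $\str_S\phi$ is the supertrace of
$f\mapsto\Theta(\phi(f))$ over $S(V)$. This gives the formula.
\end{proof}

To prove Theorem \ref{main}, adjoin to $\Rc$ even formal variables
$\alpha,\beta,\alpha',\beta'$ commuting with $\Rc$. Impose
$\alpha\beta=q\beta\alpha$ and $\alpha'\beta'=q\beta'\alpha'$, and let the primed
variables commute with the unprimed ones. Then $\tau=\alpha\alpha'$ and
$u=\beta\beta'$ satisfy $\tau u=q^2u\tau$, and the monomials $\tau^ru^s$ are
linearly independent.

By the second relation in \eqref{cross}, the assignment $\psi\mapsto\psi\alpha$,
$\chi\mapsto\chi\beta$ defines a homomorphism $\iota$ from $S_{W<V}$ to $S$ with
extended coefficients. By the first relation, the elements
\[
\phi(\psi)=\iota Q(\psi)\,\alpha',\qquad \phi(\chi)=\iota Q(\chi)\,\beta'
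\]
supercommute. They also satisfy the relations of $S(V)$ and $S(W)$,
respectively. So $\phi$ is a homomorphism as in Lemma \ref{schur}, with matrix
\[
\begin{pmatrix}A\tau&B\alpha\beta'\\ C\beta\alpha'&Du\end{pmatrix}.
\]
We have
\[
\alpha\beta'\,u^d\,\beta\alpha'=(qu)^{d+1}\tau,\qquad
\beta\alpha'\,\tau^d\,\alpha\beta'=(q^{-1}\tau)^{d+1}u.
\]
Hence the two Schur complements are $T(qu)\tau$ and $T^\vee(q^{-1}\tau)u$. The
part $S^r(V)\otimes S^s(W)$ contributes
$\Delta_{rs}\alpha^r\beta^s\alpha'^r\beta'^s=\Delta_{rs}\tau^ru^s$ to
$\str_S\phi$. The two forms of Lemma \ref{schur} now give the theorem. \qed

\subsection{Proofs of Theorems \ref{rat} and \ref{yang}}\label{proofrat}
Brackets denote supercommutators. If $\xi$ has the parity of $\psi_i$ and
supercommutes with $\chi_a$, $x_{ia}$ and $\pr_{ia}$, the sign rule gives
\begin{equation}\label{basic}
[\chi_aP_{ai},\,\xi x_{ia}]=-\xi\chi_a.
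\end{equation}
We use an even central formal variable $t$ and a substitution taken from
\cite{HM}.

\begin{proof}[Proof of Theorem \ref{rat}]
Let $F$ be the block matrix in the theorem, with operator entries. Then
\[
F\psi_i=\psi_i\pr_u-\La\psi_i+\sum_a\chi_aP_{ai},\qquad
F\chi_a=\chi_au-Z\chi_a+\sum_i\psi_ix_{ia}.
\]
Elements of the same family supercommute, and
$[F\psi_i,F\chi_a]=\psi_i\chi_a-\psi_i\chi_a=0$ by \eqref{basic}. So $F$ is
Manin. Let $\Phi$ be the homomorphism $u\mapsto u+t^{-1}$,
$\pr_u\mapsto\pr_u+t^{-1}$, with values in Laurent series in $t$. Lemma
\ref{schur}, applied to $-tF$, gives
\[
\Ber(1+tF)=t^{m+k-n-l}\,\Phi\big(\Ber(u-Z)\Ber G\big).
\]
Now compute the left side from \eqref{ber}, using monomials in which all $\chi_a$
precede all $\psi_i$. The factors $F\chi_a$ contain no derivatives, and the
factors $F\psi_i$ contain no $u$ or $x_{ia}$. So every term is already normally
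ordered, and it is given by the same expression as for supercommuting symbols.
Therefore $\Ber(1+tF)=t^{m+k-n-l}\,\Phi(\no{\Ber F})$.

It remains to see that $\Phi$ is injective. The finitely many terms
$A_{rs}u^r\pr_u^s$ with $r+s=d$ are sent to
$t^{-d}\sum A_{rs}(1+tu)^r(1+t\pr_u)^s$. Different $d$ produce different
monomials in $t,u,\pr_u$. For fixed $d$ the series $(1+tu)^r(1+t\pr_u)^s$ are
linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yang}]
Put
\[
\xi_i^c=\psi_i+\sum_{b>c}\chi_bP_{bi}\quad(0\le c\le N),\qquad
\eta_a=\sum_i\xi_i^ax_{ia}+\chi_a(u-\hat z_a).
\]
All $\xi_i^c$ supercommute. Let $c<a$. By \eqref{basic},
$[\xi_i^c,\sum_j\xi_j^ax_{ja}]=-\xi_i^a\chi_a$. Counting degrees gives
$[\xi_i^c,\chi_a(u-\hat z_a)]=-(\xi_i^c-\xi_i^a)\chi_a$. For $\ep_a=1$ this uses
$\chi_a^2=0$. Adding the two, we get
\[
[\xi_i^c,\eta_a]=-\xi_i^c\chi_a\qquad(c<a).
\]
Moving $\tau$, or $x_{ic}$ with $c<a$, to the right past $\eta_a$ replaces
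$\eta_a$ by $\eta_a+\chi_a$, up to the usual sign. Hence $\xi_i^0\tau$ and
$\xi_i^cx_{ic}$ supercommute with $\eta_a$. So does $\chi_c(u-\hat z_c)$, and
therefore $[\eta_c,\eta_a]=0$. If $\chi_a$ is odd, then $\hat z_a$ does not
contain $\nu_{\bullet a}$. The summands of $\eta_a$ then supercommute, and
$\eta_a^2=0$.

Thus all $\xi_i^0\tau$ and $\eta_a$ supercommute. With $H=u-\hat Z+J$, it follows
that
\[
\begin{pmatrix}\La\tau&-tX\\ P\La\tau&-tH\end{pmatrix}
\]
is a Manin matrix. Expanding $H^{-1}$ in powers of the nilpotent matrix $J$ gives
$(1-XH^{-1}P)\La=T^{\mathrm Y}(u)$. The two forms of Lemma \ref{schur} therefore
give
\[
\Ber(1+tH)\,\Ber\big(1-T^{\mathrm Y}(u+t^{-1})\tau\big)
=\Ber(1-\La\tau)\,\Ber\big(1+t(u-\hat Z+\mathcal L(\tau))\big).
\]
Since $H$ is triangular, this is $t^{k-l}$ times the image of the required
identity under the injective homomorphism $u\mapsto u+t^{-1}$.
\end{proof}

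\section{The $(\gl_{m|n},\gl_{k|l})$ duality and the Bethe subalgebras}
\label{bethe}
\subsection{Bethe subalgebra}
Let $V$ carry a Hecke symmetry $g$, and put $R(u,v)=vg-ug^{-1}$. Let $Y(V)$ be
the superalgebra generated by the coefficients of the entries of a matrix power
series $\Tc(u)$ on $V$, subject to
\begin{equation}\label{rtt}
R(u,v)\,\Tc_1(u)\Tc_2(v)=\Tc_1(v)\Tc_2(u)\,R(u,v).
\end{equation}
For the standard symmetry, this is the RTT relation of the quantum affine
superalgebra $U_q\widehat\gl_{m|n}$. A diagonal twist can be absorbed in $\Tc$.

We have $R(q^2u,u)=u(1-q^2)(g-q)$. Hence $\Tc_1(u)\Tc_2(q^2u)$ preserves the
image of $g-q$. For $q^2=1$, divide \eqref{rtt} by $v-u$ to reach the same
conclusion. So $\Tc(u)\tau$ is a Manin matrix, and
\[
\Ber\big(1-\Tc(u)\tau\big)=\sum_{r\ge0}b_r(u)\tau^r,\qquad
b_r(u)=\str_{S^r(V)}\Tc_1(u)\Tc_2(q^2u)\cdots\Tc_r(q^{2r-2}u).
\]
The $b_r(u)$ are the \emph{transfer matrices}. Their coefficients generate the
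\emph{Bethe subalgebra} $\Bc(V)\subset Y(V)$.

This subalgebra is commutative by the usual fusion argument. By \eqref{rtt}, a
product of $rs$ factors $R$ interchanges the products that define $b_r(u)$ and
$b_s(v)$. By the Yang--Baxter equation and the formula for $R(q^2u,u)$, or by the
braid relation if $q^2=1$, this product descends to a map
$S^r(V)\otimes S^s(V)\to S^s(V)\otimes S^r(V)$. The map is invertible over
$\C(u,v)$, and taking supertraces gives $[b_r(u),b_s(v)]=0$.

For $W$ we make the same definitions with $g^{-1},q^{-1}$ in place of $g,q$. This
does not change $S(W)$. We obtain $b^\vee_s(u)$ and $\Bc^\vee(W)\subset Y^\vee(W)$.

\subsection{The duality for quantum matrices}
For standard symmetries without superstructure, the following proposition is due
to Chekhov \cite{Ch}. Its Poisson version for networks is in \cite{GSV}.

\begin{prop}\label{hom}
For every quantum matrix $Q$ over $\Rc$, the series $T(u)$ and $T^\vee(u)$ define
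homomorphisms $\pi:Y(V)\to\Rc$ and $\pi^\vee:Y^\vee(W)\to\Rc$.
\end{prop}
\begin{proof}
Relation \eqref{qm} is preserved if we interchange $V$ with $W$ and invert $g$
and $q$. So it is enough to treat $T$. Put
\[
\Gamma(u)=u(1-uD)^{-1},\qquad H(u)=B_1A_2\Gamma_1(u)C_1\sigma,\qquad
\rho=D_1\sigma.
\]
By \eqref{blocks},
\begin{gather*}
A_1B_2\Gamma_2(v)C_2=g^{-1}H(v),\qquad B_1\Gamma_1(u)C_1A_2=H(u)g^{-1},\\
D_1B_2=B_2\,\rho g^{-1},\qquad C_1D_2=g^{-1}\rho\,C_1.
\end{gather*}
Expand $T_1(u)T_2(v)$. In the term containing $C_1B_2$, use the last relation of
\eqref{blocks} and the identity
$(u-v)\Gamma(u)D\Gamma(v)=v\Gamma(u)-u\Gamma(v)$. The result is
\[
T_1(u)T_2(v)=A_1A_2+\Xi(u,v)+uv\,B_1B_2\,\Upsilon(u,v)^{-1}C_1C_2,
\]
where $\Upsilon(u,v)=(1-vg^{-1}\rho)(1-u\rho g^{-1})$ and
\[
\Xi(u,v)=g^{-1}H(v)+H(u)g^{-1}+\om\,\frac{vH(u)-uH(v)}{v-u}
=\frac{H(u)R(u,v)-R(v,u)H(v)}{v-u}.
\]
We check \eqref{rtt} for each of the three summands. The first commutes with $g$.

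The Hecke relation shows that $R(u,v)R(v,u)$ is a scalar $\gamma$. Hence
$R(u,v)\Xi(u,v)$ and $\Xi(v,u)R(u,v)$ are both equal to
\[
\big(R(u,v)H(u)R(u,v)-\gamma H(v)\big)/(v-u).
\]

Since $g$ commutes with $B_1B_2$ and $C_1C_2$, for the third summand we need
$\Upsilon(v,u)R(u,v)=R(u,v)\Upsilon(u,v)$. The quadratic term of $\Upsilon$
commutes with $g$, because $\rho^2=D_1D_2$ does. For the linear term we need
\[
(ug^{-1}\rho+v\rho g^{-1})(vg-ug^{-1})=(vg-ug^{-1})(vg^{-1}\rho+u\rho g^{-1}).
\]
The coefficients of $u^2$ and $v^2$ agree. Those of $uv$ agree because
\[
g^{-1}\rho g+g^{-2}\rho=g^{-1}\rho g^{-1}+\rho=g\rho g^{-1}+\rho g^{-2}.\qedhere
\]
\end{proof}

Let $\Zc_A$ and $\Zc_D$ be the subalgebras of $\Rc$ generated by the coefficients
of $\Ber(1-A\tau)$ and $\Ber(1-Du)$. Angle brackets denote the generated
subalgebra.

\begin{theorem}\label{dual}
For every quantum matrix $Q$,
\[
\big\langle\Zc_D,\ \pi(\Bc(V))\big\rangle
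=\big\langle\Delta_{rs}:r,s\ge0\big\rangle
=\big\langle\Zc_A,\ \pi^\vee(\Bc^\vee(W))\big\rangle.
\]
This algebra is commutative.
\end{theorem}
\begin{proof}
Setting $\tau=0$ in Theorem \ref{main} shows that the $\Delta_{0s}$ generate
$\Zc_D$. The series $\Ber(1-Du)$ is invertible over $\Zc_D$. So the first
equality follows from Theorem \ref{main}, and the second is symmetric to it.

Since $T^\vee(0)=D$, the algebra $\Zc_D$ lies in the commutative algebra
$\pi^\vee(\Bc^\vee(W))$. It also commutes with $\Zc_A$, because $A_1D_2=D_2A_1$.
Hence $\Zc_D$ is central in the algebra on the right. The algebra on the left is
therefore generated by a central subalgebra and a commutative one.
\end{proof}

The subalgebras $\Zc_A$ and $\Zc_D$ cannot be omitted in general. For $V=0$ we
have $\pi(\Bc(V))=\C$, while $\pi^\vee(\Bc^\vee(W))=\Zc_D$.

\subsection{XXZ chains}\label{chains}
Return to Section \ref{osc}. The nonzero entries of the blocks of
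$Q^{[\bullet,a]}$ on $V\oplus\C\chi_a$ are
\begin{gather*}
A_{ii}=K_{ia}^{\ep_i},\qquad
A_{ij}=x_{ia}p_{ja}\prod_{i<h<j}K_{ha}^{\ep_a}\quad(i<j),\\
B_i=x_{ia}\prod_{h>i}K_{ha}^{\ep_a},\qquad
C_j=p_{ja}\prod_{h<j}K_{ha}^{\ep_a},\qquad D=K_{\bullet a}^{\ep_a}.
\end{gather*}
Put $D'=q^{-\ep_a}D$. It commutes with $A$ and $BC$, and
\[
L_a(u)=\frac{L^+-uD'L^-}{1-uD'},\qquad L^+=A,\qquad L^-=A-BC\,D'^{-1}.
\]
For $i<j$ we have $B_iC_j=A_{ij}D'$, so $L^-$ is lower triangular. The formula
$x_{ia}p_{ia}=q^{-\ep_i}(K_{ia}^{2\ep_i}-1)$ gives $L^-_{ii}=K_{ia}^{-\ep_i}$. By
Proposition \ref{hom}, the matrices $L^\pm$ therefore define an action of
$U_q\gl_{m|n}$ on polynomials in $x_{1a},\dots,x_{Ma}$. This is the oscillator
realization of the $q$-symmetric powers if $\ep_a=1$, and of the $q$-exterior
powers if $\ep_a=-1$. On each homogeneous component $D'$ is a number, and
$L_a(u)$ is an evaluation $L$-operator.

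The same computation for a row, with $A'=q^{\ep_i}K_{i\bullet}^{\ep_i}$, gives
\[
L_i^\vee(u)=\frac{L^{\vee+}-uq^{-2\ep_i}A'L^{\vee-}}{1-uA'}.
\]
Here $L^{\vee+}$ is lower triangular, $L^{\vee-}$ is upper triangular, and their
diagonal entries are $K_{ia}^{\pm\ep_a}$. Thus \eqref{mon} consists of the
monodromy matrices of a $\gl_{m|n}$ chain with $k+l$ sites and a $\gl_{k|l}$
chain with $m+n$ sites. The twist of each chain gives the inhomogeneities of the
other.

Let $\Fc[\mathbf c,\mathbf d]$ be the weight subspace on which
$\nu_{i\bullet}=c_i$ and $\nu_{\bullet a}=d_a$.

\begin{theorem}\label{xxz}
For all $m,n,k,l$, all $q\in\C^\times$ with $q^2\ne-1$, and all $\la_i,z_a$, the
Bethe subalgebras of the two chains \eqref{mon} preserve every
$\Fc[\mathbf c,\mathbf d]$ and have the same image in its endomorphism algebra.
On this subspace,
\begin{equation}\label{scalar}
\prod_a(1-z_aq^{\ep_ad_a}u)^{\ep_a}\sum_{r}b_r(qu)\,\tau^r
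=\prod_i(1-\la_iq^{\ep_ic_i}\tau)^{\ep_i}\sum_{s}b^\vee_s(q^{-1}\tau)\,u^s.
\end{equation}
\end{theorem}
\begin{proof}
The entries of $T$ preserve the column degrees, and those of $T^\vee$ preserve
the row degrees. The algebras $\Zc_A$ and $\Zc_D$ act by scalars on each weight
subspace. So the algebra of Theorem \ref{dual} preserves both sets of degrees,
and its image equals the image of either Bethe subalgebra. Formula
\eqref{scalar} is Corollary \ref{qcap}.
\end{proof}

In particular, the two chains have the same eigenvectors in each weight
subspace. On a common eigenvector, \eqref{scalar} becomes an identity between
scalar $q$-difference operators, and it recovers the eigenvalues of either chain
from those of the other.

\subsection{Gaudin models and the XXX chain}
Use the notation of Section \ref{cap}. The current algebra $\gl_{m|n}[y]$ acts on
$\Fc$ by
\[
e_{ij}\otimes y^r\mapsto\sum_{a,b}x_{ia}(Z^r)_{ab}\,\pr_{jb}.
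\]
The coefficients of $\Ber G$ generate the image of the Gaudin Bethe subalgebra
with twist $\La$; see \cite{T,MR,HM}. Jordan blocks of $Z$ correspond to
irregular singularities.

Let $\kappa_{ia}=-1$ if $\ep_i=\ep_a=-1$, and $\kappa_{ia}=1$ otherwise. Put
$X^\vee_{ai}=\kappa_{ia}x_{ia}$ and $P^\vee_{ia}=\ep_a\kappa_{ia}\pr_{ia}$. The
dual $\gl_{k|l}$ Gaudin model is defined by
\[
G^\vee=\pr_v-Z^t-X^\vee(v-\La^t)^{-1}P^\vee.
\]

\begin{theorem}\label{gaudin}
For all even matrices $\La$ and $Z$, the Bethe subalgebras of these $\gl_{m|n}$
and $\gl_{k|l}$ Gaudin models have the same image in $\operatorname{End}\Fc$.
Moreover, with the same operators $A_{rs}$ in both formulas,
\[
\Ber(u-Z)\Ber G=\sum_{r,s}A_{rs}\,u^r\pr_u^s,\qquad
\Ber(v-\La)\Ber G^\vee=\sum_{r,s}A_{rs}\,v^s\pr_v^r.
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{rat} to $G$ and to $G^\vee$. The second matrix of
supercommuting symbols is obtained from the first as follows. Take the
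supertranspose, changing the sign of the entries that end up in a row with
$\ep=-1$ and a column with $\ep=1$. Conjugate by $\diag(1_V,(\ep_a)_a)$. Swap the
two blocks, and rename $u,\pr_u$ as $\pr_v,v$. The first three operations
preserve the Berezinian, which proves the formulas. Since $\Ber(u-Z)$ and
$\Ber(v-\La)$ are invertible scalar series, each image is generated by the
$A_{rs}$.
\end{proof}

Finally, restrict Theorem \ref{yang} to the subspace where $\nu_{\bullet a}=d_a$
for all $a$. There the $a$th factor of $T^{\mathrm Y}(u)$ equals
$1-X_aP_a/(u-z'_a)$, with
\[
z'_a=z_a+d_1+\dots+d_{a-1}+\tfrac12(1-\ep_a)(d_a-1).
\]
So $T^{\mathrm Y}$ is the monodromy matrix of the $\gl_{m|n}$ XXX chain with twist
$\La$ and arbitrary evaluation parameters $z'_a$. Its Bethe subalgebra is
generated by the coefficients of $\Ber(1-T^{\mathrm Y}(u)\tau)$.

On the other side, read $u$ as $-\tau\pr_\tau$. Let $E^{(i)}$ be the matrix with
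entries $P_{ai}x_{ib}$, and let $E^{(i)}_>$, $E^{(i)}_<$ be its strictly lower and
upper parts. For diagonal $\La$, the matrix $\mathcal L(\tau)$ differs from
\[
\frac12\sum_i\Big(\frac{1+\la_i\tau}{1-\la_i\tau}\,E^{(i)}+E^{(i)}_>-E^{(i)}_<\Big)
\]
by a diagonal matrix which is numerical on our subspace. The latter sum is the
Lax matrix of the trigonometric $\gl_{k|l}$ Gaudin model. In analogy with
\cite{T}, we define the Bethe algebra of this model by the coefficients of
$\Ber(-\tau\pr_\tau-\hat Z+\mathcal L(\tau))$. For ordinary Lie algebras,
\cite{FRU} defines it through an auxiliary Verma module instead; we do not
compare the two definitions here.

\begin{cor}
On every subspace of $\Fc$ with fixed column degrees, the Bethe algebras of the
$\gl_{m|n}$ XXX chain and of the trigonometric $\gl_{k|l}$ Gaudin model coincide.
\end{cor}
\begin{proof}
On such a subspace, both prefactors in Theorem \ref{yang} are invertible scalar
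series.
\end{proof}

\end{document}
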